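\documentclass[11pt]{article}

\usepackage{fullpage}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage[small]{caption}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{natbib}
\usepackage[breaklinks=true]{hyperref}

\floatname{algorithm}{Mechanism}

\newcommand{\SW}{\mathrm{SW}}
\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\one}{\mathbf{1}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\title{\bf What Is a Unit Sum Worth? \\ The Few-Query Distortion of Matching and Voting \\ with Normalized Values}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\allowdisplaybreaks
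\maketitle

\begin{abstract}
A mechanism that sees only the rankings of the agents may choose an outcome of low social welfare, and its worst-case loss is called its \emph{distortion}. The loss drops sharply if the mechanism may also ask each agent for a constant number $\lambda$ of her values. The best deterministic distortion is known for unrestricted values. For \emph{unit-sum} values, the standard assumption in the study of distortion, polynomial gaps have remained. We close the gap in One-Sided Matching for every $\lambda$: with $n$ agents, the optimal distortion is $\Theta(n^{(\lambda+2)/(\lambda+1)^2})$. For the election of one out of $m$ alternatives we give a mechanism with distortion $O(m^{1/(\lambda+2^{-\lambda-1})})$, and we show that its one-query guarantee of $O(m^{4/5})$ is optimal up to a logarithmic factor. In both problems, two queries per agent suffice for a deterministic mechanism to beat every randomized ordinal mechanism by a polynomial factor.
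\end{abstract}

\section{Introduction}\label{sec:intro}

The \emph{distortion} of a mechanism compares the social welfare of its outcome with the welfare that could be achieved if the values of the agents were known \citep{PR06}. If a mechanism sees only rankings, then some common scale for the values is needed to keep its distortion finite. The usual assumption is that the values of each agent sum to~$1$, so that all agents have equal influence. Under this assumption ordinal mechanisms are well understood. In \emph{One-Sided Matching}, where $n$ items are assigned to $n$ agents, the optimal distortion is $\Theta(n^2)$ for deterministic mechanisms \citep{ABFV22} and $\Theta(\sqrt n)$ for randomized ones \citep{FFZ14}. In \emph{general social choice}, where one of $m$ alternatives is elected, the corresponding bounds are $\Theta(m^2)$ \citep{CP11,CNPS17} and $\Theta(\sqrt m)$ \citep{BCHLPS15,EKPS24}.

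\citet{ABFV21} proposed letting the mechanism \emph{query} a few values of each agent. For \emph{unrestricted} values and any constant number $\lambda$ of queries per agent, the optimal deterministic distortion is now known to be $\Theta(n^{1/\lambda})$ in matching and $\Theta(m^{1/\lambda})$ in general social choice \citep{ABFV22,ABFV24,ES25}.

These upper bounds also hold for unit-sum values, but the lower bounds do not. The best lower bound for unit-sum matching is $\Omega(n^{1/(\lambda+1)})$ \citep{ABFV22}. For unit-sum social choice, even the one-query distortion is only known to lie between $\Omega(\sqrt m)$ and $O(m)$ \citep{ABFV21}. So the known bounds allow the normalization to be as useful as one more query, and they also allow it to be of no use at all. This leads to the following question.

\begin{quote}
\emph{What is the best distortion achievable with $\lambda$ queries per agent when the values are unit-sum?}
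\end{quote}

\subsection{Results and Technical Overview}\label{sec:results}

We answer the question for One-Sided Matching. For every constant $\lambda\ge 1$, the optimal distortion of deterministic mechanisms is
\[
\Theta\big(n^{(\lambda+2)/(\lambda+1)^2}\big)
\]
(Theorems~\ref{thm:match-upper} and~\ref{thm:match-lower}). The exponent lies strictly between $1/(\lambda+1)$ and $1/\lambda$, so neither of the earlier bounds was tight. At $\lambda=0$ the formula gives the known ordinal bound $\Theta(n^2)$. Table~\ref{tab:results} lists the first few cases.

Mechanisms for unrestricted values must spend one query on the favorite item of every agent. With unit-sum values we know for free that no value exceeds $1$. This bound is useful only if we are also sure to obtain some minimum welfare, and guaranteeing that minimum is the main difficulty. Our mechanism assigns the task to a group of about $n^{\lambda/(\lambda+1)}$ agents, whom we call \emph{scouts}. If their answers are large, they reveal a matching of welfare $\Omega(n^{-1/(\lambda+1)})$. If their answers are small, then much of their total value lies far down their rankings, and we can deduce a matching of the same welfare without querying it. The other agents can then skip the query about their favorite item.

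For the lower bound, the adversary has two tasks. It must conceal a matching of high welfare, and it must complete the small answers it has given to a total of $1$ without making the chosen matching better. We build rankings in which a query can rule out only one way of doing each task.

\begin{table}[t]
\centering
\begin{tabular}{ccccc}
\toprule
 & \multicolumn{2}{c}{One-Sided Matching} & \multicolumn{2}{c}{General social choice}\\
\cmidrule(lr){2-3}\cmidrule(lr){4-5}
Queries & Previous & This paper & Previous & This paper\\
\midrule
$1$ & $[1/2,\,1]$ & $3/4$ & $[1/2,\,1]$ & $4/5$\\
$2$ & $[1/3,\,1/2]$ & $4/9$ & $\le 1/2$ & $[4/9,\,8/17]$\\
$3$ & $[1/4,\,1/3]$ & $5/16$ & $\le 1/3$ & $[5/16,\,16/49]$\\
\bottomrule
\end{tabular}
\caption{The exponent of the optimal deterministic distortion for unit-sum values, as a power of $n$ in matching and of $m$ in general social choice.}
\label{tab:results}
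\end{table}

\paragraph{Results for general social choice.}
The same construction gives a lower bound of $\Omega(m^{(\lambda+2)/(\lambda+1)^2})$ (Theorem~\ref{thm:sc-lower}). Scouting is harder in this setting, because the mechanism cannot give different outcomes to different agents. We use a nested sequence of groups of scouts and obtain distortion $O(m^{1/(\lambda+2^{-\lambda-1})})$ (Theorem~\ref{thm:sc-upper}). This improves polynomially on $O(m^{1/\lambda})$ for every $\lambda$.

For one query, we show that the resulting bound $O(m^{4/5})$ is tight up to a logarithmic factor (Theorem~\ref{thm:sc-one}). The proof needs an adversary whose answers depend on the earlier queries. Hence matching and social choice have different exponents under unit-sum values, although they have the same exponents under unrestricted values. For $\lambda\ge2$ our bounds for social choice do not meet.

With two queries, our mechanisms have distortion $O(n^{4/9})$ and $O(m^{8/17})$. Both are polynomially below the square-root lower bounds for randomized ordinal mechanisms, which earlier two-query mechanisms only matched.

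\paragraph{Roadmap.}
Section~\ref{sec:prelim} defines the model. Sections~\ref{sec:match-upper} and~\ref{sec:match-lower} prove the upper and lower bounds for matching. Section~\ref{sec:sc} treats general social choice, and Section~\ref{sec:open} lists open problems.

\subsection{Additional Related Work}

\citet{AFSV21} survey the literature on distortion. The closest earlier mechanism that uses both queries and normalization is due to \citet{ABFV22}. It makes two queries per agent and has distortion $O(n^{2/3}\sqrt{\log n})$ in unit-sum matching. For unrestricted values, \citet{AFV26} recently showed that logarithmically many queries give constant distortion, which is optimal \citep{CF24}. They also determined the distortion of randomized matching mechanisms with queries. Other forms of limited cardinal information include threshold queries \citep{MML21} and messages of bounded length \citep{MSW20}.

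We use several known techniques. \citet{ABFV24} showed how to choose queries by running serial dictatorship on several copies of each item, and, in social choice, by using the approximately stable committees of \citet{JMW20}. \citet{ES25} extended this approach to many rounds of queries. Our bounds \eqref{eq:match-opt} and \eqref{eq:sc-opt} on the optimal welfare follow that approach. The idea of fixing the answers in advance and then raising the values in a block of positions that was not queried comes from the lower bounds of \citet{ABFV21,ABFV22}. The new ingredients are the scouts, the two interleaved families of positions in Lemma~\ref{lem:complete}, and the adversary of Theorem~\ref{thm:sc-one}.

\section{Preliminaries on Matching, Queries, and Distortion}\label{sec:prelim}

An instance of One-Sided Matching has a set $\N$ of $n$ \emph{agents} and a set $\A$ of $n$ \emph{items}. Agent $i$ has a \emph{unit-sum valuation} $v_i:\A\to\mathbb{R}_{\ge0}$, meaning that $\sum_{x\in\A}v_i(x)=1$. She also has a strict ranking $\succ_i$ of the items such that $x\succ_i x'$ implies $v_i(x)\ge v_i(x')$. Her favorite item is at \emph{position} $1$, the next one is at position $2$, and so on.\footnote{Values may be tied, but our lower bounds do not depend on this. Fix a strictly decreasing unit-sum function $z$ of the position. Replacing every valuation $v$ by $(1-\varepsilon)v+\varepsilon z$, and changing the answers of the adversary accordingly, removes all ties and changes every welfare by at most $\varepsilon n$.} The \emph{social welfare} of a matching $X:\N\to\A$ is $\SW(X)=\sum_{i}v_i(X(i))$, and $\OPT$ is the largest social welfare of a matching.

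A \emph{$\lambda$-query mechanism} is given all the rankings. It may ask for at most $\lambda$ values of each agent, and each query may depend on all earlier answers. It then outputs a matching. All mechanisms in this paper are deterministic. The \emph{revealed welfare} of an outcome is its social welfare when every value that was not queried is replaced by $0$.

\begin{definition}
The \emph{distortion} of a mechanism is the supremum of $\OPT/\SW(Y)$ over all unit-sum instances with $n$ agents, where $Y$ is the output of the mechanism.
\end{definition}

Throughout, $\lambda\ge1$ is a constant, and the constants in asymptotic notation may depend on it. We write
\[
\ell=\lambda+1 \qquad\text{and}\qquad [k]=\{1,\dots,k\}.
\]
In this notation the exponent $(\lambda+2)/(\lambda+1)^2$ is $(\ell+1)/\ell^2$.

\section{An Optimal Mechanism for One-Sided Matching}\label{sec:match-upper}

Our mechanism works in $\lambda$ rounds. In each round it assigns every agent to an item and queries her about that item. The assignments are a weighted version of the sufficiently representative assignments of \citet{ABFV24}.

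\begin{definition}\label{def:rep}
Let $G\subseteq\N$, let $u=(u_i)_{i\in G}$ be nonnegative weights, and let $c$ be a positive integer. An assignment $(a_i)_{i\in G}$ of agents to items is \emph{$c$-representative for $u$} if
\begin{itemize}
\item[(a)] at most $c$ agents are assigned to each item;
\item[(b)] for every matching $X$, the agents $i\in G$ with $X(i)\succ_i a_i$ have total weight at most $\frac1c\sum_{i\in G}u_i$;
\item[(c)] every $i\in G$ ranks $a_i$ among her first $\lceil |G|/c\rceil$ positions.
\end{itemize}
\end{definition}

Such assignments always exist and are easy to compute, as we show in Section~\ref{sec:rep}.

\subsection{The Mechanism}

\textsc{Match-Scouts} (Mechanism~\ref{alg:match}) runs the same procedure separately on the scouts and on the other agents. The capacities $c$ decrease geometrically from round to round, at a different rate in each group. If the answers reveal a good enough matching, the mechanism returns it. Otherwise it lets the scouts choose their items first.

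\begin{algorithm}[ht]
\caption{\textsc{Match-Scouts}}\label{alg:match}
\begin{algorithmic}[1]
\State Let $p=\lfloor n^{1/\ell}\rfloor$ and $\rho=\lceil n^{(\ell+1)/\ell^2}\rceil$, and let $S$ be any set of $s=p^{\lambda}$ agents (the scouts)
\For{$(G,z)\in\{(S,p),\ (\N\setminus S,\rho)\}$}
  \State Set $u^0_i=1$ for all $i\in G$
  \For{$t=1,\dots,\lambda$}
    \State Compute an assignment $(a^t_i)_{i\in G}$ that is $z^{\ell-t}$-representative for $(u^{t-1}_i)_{i\in G}$
    \State Query $u^t_i=v_i(a^t_i)$ for all $i\in G$
  \EndFor
\EndFor
\State Let $V$ be the largest revealed welfare of a matching
\If{$V\ge 1/(2\lambda p)$} \Return a matching of revealed welfare $V$
\Else{} \Return the outcome of serial dictatorship in an order that starts with the scouts
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:match-upper}
\textsc{Match-Scouts} makes at most $\lambda$ queries per agent and has distortion $O(n^{(\lambda+2)/(\lambda+1)^2})$.
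\end{theorem}

\begin{proof}
Each agent is queried once per round. Let $Y$ be the output and $X$ an optimal matching. We bound $\SW(X)$ from above and $\SW(Y)$ from below, both in terms of $V$.

Fix one of the two pairs $(G,z)$ and a round $t\in[\lambda]$. For each item, select an agent with the largest answer $u^t_i$ among the agents of $G$ assigned to it in round $t$, if there are any. The selected pairs form a matching whose values are all revealed. By property (a),
\begin{equation}\label{eq:match-sum}
\sum_{i\in G}u^t_i\le z^{\ell-t}\,V .
\end{equation}

\emph{The optimal welfare.}
Let $G_t$ be the set of agents $i\in G$ for whom $t$ is the first round with $X(i)\succ_i a^t_i$. Let $G_\ell$ consist of the agents of $G$ with no such round. Every $i\in G_t$ satisfies $v_i(X(i))\le u_i^{t-1}$. For $t=1$ this is because values are at most $1$, and for $t\ge2$ it is because $i$ does not prefer $X(i)$ to $a_i^{t-1}$. Property (b) and \eqref{eq:match-sum} give
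\[
\sum_{i\in G_1}u^0_i\le \frac{|G|}{z^{\lambda}},\qquad\quad
\sum_{i\in G_t}u_i^{t-1}\le\frac{z^{\ell-t+1}V}{z^{\ell-t}}=zV\quad(2\le t\le\lambda),\qquad\quad
\sum_{i\in G_\ell}u_i^{\lambda}\le zV .
\]
So the agents of $G$ contribute at most $|G|/z^\lambda+\lambda zV$ to $\SW(X)$. We have $s/p^\lambda=1$ and $n/\rho^{\lambda}\le n^{1-(\ell-1)(\ell+1)/\ell^2}=n^{1/\ell^2}$. Adding the two groups and using $p\le\rho$, we get
\begin{equation}\label{eq:match-opt}
\SW(X)\le 2n^{1/\ell^2}+2\lambda\rho V .
\end{equation}

\emph{The welfare of the output.}
We claim that
\begin{equation}\label{eq:match-alg}
\SW(Y)\ge 2^{-\ell}\max\{V,\ n^{-1/\ell}\}.
\end{equation}
If $V\ge1/(2\lambda p)$, then $\SW(Y)\ge V\ge n^{-1/\ell}/(2\lambda)$, and \eqref{eq:match-alg} holds.

Suppose that $V<1/(2\lambda p)$. For a scout $i$, let $\mu_i$ be her total value for her first $s$ positions. By property (c), she ranks $a_i^t$ among her first $s/p^{\ell-t}=p^{t-1}$ positions. Hence her value at every position from $p^{t-1}$ to $p^t$ is at most $u^t_i$. For $t\in[\lambda]$ these ranges cover $[s]$, so $\mu_i\le\sum_{t=1}^\lambda p^tu^t_i$. By \eqref{eq:match-sum},
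\[
\sum_{i\in S}\mu_i\le\sum_{t=1}^{\lambda}p^t\,p^{\ell-t}\,V=\lambda p s V<\frac s2 .
\]
The scouts choose first, so each scout $i$ receives an item from her first $s$ positions. She values this item at least as much as any item after position $s$, and the latter items have total value $1-\mu_i$. Her value is therefore at least $(1-\mu_i)/n$. Since $p\ge n^{1/\ell}/2$,
\[
\SW(Y)\ge\sum_{i\in S}\frac{1-\mu_i}{n}\ge\frac{p^\lambda}{2n}\ge 2^{-\ell}n^{-1/\ell}.
\]
In this case $V<1/(2\lambda p)\le n^{-1/\ell}$, so \eqref{eq:match-alg} holds again.

By \eqref{eq:match-opt} and \eqref{eq:match-alg}, the distortion is at most $2^{\ell}\big(2n^{1/\ell^2+1/\ell}+2\lambda\rho\big)=O(\rho)$.
\end{proof}

\subsection{Computing Representative Assignments}\label{sec:rep}

We use serial dictatorship with copies of the items, as in \citet{ABFV24} and \citet{ES25}. We include the short proof because we also need property (c).

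\begin{lemma}\label{lem:rep}
For all $G$, $u$ and $c$, a $c$-representative assignment can be computed in polynomial time.
\end{lemma}

\begin{proof}
Make $c$ copies of each item. In nonincreasing order of weight, let each agent of $G$ take a copy of her favorite item that still has one. Property (a) is immediate. When an agent chooses, at most $\lfloor(|G|-1)/c\rfloor=\lceil|G|/c\rceil-1$ items have run out, which gives (c).

If $X(i)\succ_i a_i$, then the $c$ copies of $X(i)$ were taken by agents of weight at least $u_i$. So the agents assigned to $X(i)$ have total weight at least $cu_i$. Different agents $i$ have different items $X(i)$, and summing over $i$ gives (b).
\end{proof}

A matching of maximum revealed welfare can also be found in polynomial time, so \textsc{Match-Scouts} runs in polynomial time.

\section{A Tight Lower Bound}\label{sec:match-lower}

We first describe the positions and the answers for a single agent. We will use them again in Section~\ref{sec:sc}. Let $q\ge4\ell+2$ be an integer. Divide the beginning of a ranking into
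\[
B_0,\ \sigma_1,\ B_1,\ \sigma_2,\ \dots,\ \sigma_\ell,\ B_\ell ,
\]
in this order, where $B_t$ is a \emph{block} of $q^{t\ell}$ consecutive positions and $\sigma_t$ is a single \emph{special} position. Let
\[
h_t=q^{-(t+1)\ell},\qquad g_t=q^{-t(\ell+1)},\qquad K_t=q^{t(\ell+1)-\ell}.
\]
The \emph{base function} $b$ equals $h_t$ on $B_t$, equals $g_t$ at $\sigma_t$, and is $0$ after $B_\ell$. It is nonincreasing, since $h_{t-1}\ge g_t\ge h_t$ for $t\in[\ell]$. We will use the identities
\begin{equation}\label{eq:template}
|B_t|\,h_t=q^{-\ell},\qquad K_t\,g_t=q^{-\ell},\qquad K_t\,g_{t-1}=q ,
\end{equation}
and the fact that $|B_t|$ and $K_t$ are at most $q^{\ell^2}$ for $t\le\ell$. The values of $b$ sum to at most $(2\ell+1)q^{-\ell}\le1/2$.

The adversary answers every query according to $b$. Afterwards it has to turn $b$ into a unit-sum valuation. For $t\in[\ell]$, let $P_t=B_{t-1}\cup\{\sigma_t\}$. These $\ell$ sets are disjoint, so $\lambda$ queries always miss one of them.

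\begin{lemma}\label{lem:complete}
Let $Q$ be a set of at most $\ell$ positions. There is a nonincreasing unit-sum function $v$ of the position that agrees with $b$ on $Q$. If $t\in[\ell]$ and $P_t\cap Q=\emptyset$, then $v$ can be chosen so that $v(\sigma_t)\ge g_{t-1}/4$.
\end{lemma}

\begin{proof}
Let $H_0=B_0$, and let $H_j=\{\sigma_j\}\cup B_j$ for $j\in[\ell]$. These are $\ell+1$ disjoint sets, so some $H_j$ misses $Q$. For $\theta\in[0,1]$, define
\[
v^\theta=\max\Big\{\,b,\ \ \tfrac14\,g_{t-1}\one_{P_t},\ \ \theta\,q^{-j\ell}\,\one_{H_j}\Big\},
\]
where the middle term is omitted if no $t$ is given. This function agrees with $b$ on $Q$.

Both $P_t$ and $H_j$ are intervals of positions. The position before $P_t$, if there is one, has base value $g_{t-1}$. The position before $H_j$, if there is one, has base value $h_{j-1}=q^{-j\ell}$. So the maximum of $b$ with either of the other two terms is nonincreasing, and therefore $v^\theta$ is nonincreasing.

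Since $g_{t-1}\le|B_{t-1}|\,g_{t-1}\le1$, the sum of $v^0$ is at most $\frac12+\frac14(|B_{t-1}|+1)g_{t-1}\le1$. The sum of $v^1$ is at least $|B_j|\,q^{-j\ell}=1$. By continuity, $v^\theta$ has sum $1$ for some $\theta$.
\end{proof}

\begin{theorem}\label{thm:match-lower}
Every deterministic $\lambda$-query mechanism for One-Sided Matching with unit-sum values has distortion $\Omega(n^{(\lambda+2)/(\lambda+1)^2})$.
\end{theorem}

\begin{proof}
Let $q=\lfloor(n/4\ell)^{1/\ell^2}\rfloor$, and assume that $n$ is large enough that $q\ge4\ell+2$. The rankings are as follows.
\begin{itemize}
\item For each block $B_t$ there are $|B_t|$ items, which all agents rank in $B_t$.
\item For each $t\in[\ell]$ there are $K_t$ further items. The agents are split into $K_t$ groups of size at most $2n/K_t$, and each group ranks a different one of these items at $\sigma_t$.
\item Every agent ranks all her remaining items after $B_\ell$, in any order.
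\end{itemize}
There are enough items, because $(2\ell+1)q^{\ell^2}\le n$.

Answer all queries of the mechanism according to $b$, and let $Y$ be its output. Let $Q_i$ consist of the queried positions of agent $i$ and the position of $Y(i)$, so that $|Q_i|\le\ell$. We will give each agent $i$ a valuation from Lemma~\ref{lem:complete} with $Q=Q_i$. Any such choice is consistent with the answers, so the mechanism does output $Y$. Each agent has her base value for her item in $Y$, and each item is used once. By \eqref{eq:template},
\[
\SW(Y)\le\sum_{t=0}^{\ell}|B_t|\,h_t+\sum_{t=1}^{\ell}K_t\,g_t=(2\ell+1)\,q^{-\ell}.
\]

The queries to each agent miss one of $P_1,\dots,P_\ell$. So there is a $t$ such that at least $n/\ell$ agents are not queried in $P_t$. Only $|B_{t-1}|+K_t\le2q^{\ell^2}\le n/(2\ell)$ items are ranked in $P_t$ by any agent. Hence at least $n/(2\ell)$ agents $i$ satisfy $P_t\cap Q_i=\emptyset$. For these agents we choose a valuation with value at least $g_{t-1}/4$ at $\sigma_t$. They belong to at least $K_t/(4\ell)$ different groups. Matching one of them from each such group to her item at $\sigma_t$ shows that
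\[
\OPT\ge\frac{K_t\,g_{t-1}}{16\ell}=\frac{q}{16\ell}.
\]
The distortion is therefore $\Omega(q^{\ell+1})=\Omega(n^{(\ell+1)/\ell^2})$.
\end{proof}

\section{Bounds for General Social Choice}\label{sec:sc}

Now $\A$ is a set of $m$ \emph{alternatives}, and the mechanism must output one of them. Valuations, rankings and queries are as before, and the social welfare of $x\in\A$ is $\SW(x)=\sum_iv_i(x)$. The distortion is the worst case over all unit-sum instances with $m$ alternatives and any number $n$ of agents. We begin by carrying over the lower bound of the previous section.

\begin{theorem}\label{thm:sc-lower}
Every deterministic $\lambda$-query mechanism for social choice with unit-sum values has distortion $\Omega(m^{(\lambda+2)/(\lambda+1)^2})$.
\end{theorem}

\begin{proof}
Let $q=\lfloor(m/12\ell^2)^{1/\ell^2}\rfloor$, which is at least $4\ell+2$ for large $m$, and let $D=4\ell q^{\ell^2}$. Reserve $D$ alternatives for each block $B_t$, and divide them into ordered bundles of size $|B_t|$. Reserve $D/K_t$ alternatives for each special position $\sigma_t$. This uses at most $(2\ell+1)D\le m$ alternatives. There is one agent for every way of choosing a bundle for each block and an alternative for each special position. She ranks the chosen alternatives in those positions and all others after $B_\ell$.

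Answer all queries according to $b$, and let $y$ be the output. Give each agent a valuation from Lemma~\ref{lem:complete}, where $Q$ consists of her queried positions and the position of $y$. The fraction of agents who rank $y$ before the end of $B_\ell$ is $|B_t|/D$ if $y$ is reserved for $B_t$, it is $K_t/D$ if $y$ is reserved for $\sigma_t$, and it is $0$ otherwise. This fraction is at most $1/(4\ell)$, and \eqref{eq:template} gives $\SW(y)\le nq^{-\ell}/D$.

For some $t$, at least $n/\ell$ agents are not queried in $P_t$. At least $n/(2\ell)$ of them do not rank $y$ in $P_t$, and we give these agents value at least $g_{t-1}/4$ at $\sigma_t$. One of the $D/K_t$ alternatives reserved for $\sigma_t$ then has welfare at least $\frac{n}{2\ell}\cdot\frac{K_t}{D}\cdot\frac{g_{t-1}}4=\frac{nq}{8\ell D}$. The distortion is at least $q^{\ell+1}/(8\ell)$.
\end{proof}

\subsection{A Mechanism with Nested Scouts}

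In place of representative assignments we use the following result.

\begin{theorem}[\citealp{JMW20}]\label{thm:jmw}
For any rankings of $n$ agents and any integer $k\ge1$, there is a nonempty set $C$ of at most $k$ alternatives such that, for every $x\in\A$, at most $32n/k$ agents prefer $x$ to all members of $C$.
\end{theorem}

The theorem also holds for agents with nonnegative weights $u_i$, with $\sum_iu_i$ in place of $n$. For rational weights this follows by duplicating agents. For real weights it follows by taking limits, since there are finitely many sets $C$. We call such a set a \emph{$k$-stable committee for $u$}.

We may assume that $m=q^{\lambda2^\ell+1}$ for an integer $q\ge2$. Otherwise we add dummy alternatives of value $0$ at the end of all rankings, which increases $m$ by a constant factor. The proof below shows that the output has positive welfare, so it is never a dummy. Set
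\[
\rho=q^{2^\ell},\qquad R=\rho^{-\ell},\qquad k_t=\rho^{\ell-t},\qquad \varphi_t=q^{1-2^t},\qquad s_t=\rho^t\varphi_t\qquad(0\le t\le\ell).
\]
Then $m=\rho^\lambda q$ and $\rho=m^{1/(\lambda+2^{-\ell})}$. The numbers $1=s_0\le s_1\le\dots\le s_\ell=m$ are integers, and for $t\in[\ell]$ we have
\begin{equation}\label{eq:params}
\frac{k_t\,s_{t-1}}{m}=\frac{\varphi_{t-1}}{q}=\frac{\varphi_t}{\varphi_{t-1}},\qquad\qquad k_t\,s_t\,R=\varphi_t .
\end{equation}

\textsc{SC-Scouts} (Mechanism~\ref{alg:sc}) maintains a shrinking set $S_t$ of scouts. In each round it adds to a stable committee some alternatives that many scouts rank early. A scout stays in the group only if she ranks one of these alternatives early and gives a small answer.

\begin{algorithm}[ht]
\caption{\textsc{SC-Scouts}}\label{alg:sc}
\begin{algorithmic}[1]
\State Set $S_0=\N$, and set $u_i^0=1$ for all $i\in\N$
\For{$t=1,\dots,\lambda$}
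  \State For $T\subseteq\A$, let $S(T)$ be the agents of $S_{t-1}$ with a member of $T$ in their first $s_{t-1}$ positions
  \State Choose $T_t\subseteq\A$ with $|T_t|\le k_t$ that maximizes $|S(T_t)|$
  \State Let $C_t$ be the union of $T_t$ and a $k_t$-stable committee for $u^{t-1}$
  \State Query every agent $i\in\N$ about her favorite member of $C_t$, and let $u^t_i$ be the answer
  \State Set $S_t=\{i\in S(T_t): u^t_i\le1/(2\lambda s_t)\}$
\EndFor
\State Let $V$ be the largest revealed welfare of an alternative, and let $\tau=Rn/(\lambda4^\ell)$
\If{$V\ge\tau$} \Return an alternative of revealed welfare $V$
\Else{} \Return an alternative that the most agents of $S_\lambda$ rank in their first $s_\lambda$ positions
\EndIf
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{thm:sc-upper}
\textsc{SC-Scouts} makes at most $\lambda$ queries per agent and has distortion $O\big(m^{1/(\lambda+2^{-\lambda-1})}\big)$.
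\end{theorem}

\begin{proof}
Let $y$ be the output and $x$ an optimal alternative. All queries of round $t$ concern members of $C_t$, and $|C_t|\le2k_t$. Hence
\begin{equation}\label{eq:sc-sum}
\sum_{i\in\N}u^t_i\le2k_tV\qquad\text{for all }t\in[\lambda].
\end{equation}

\emph{The optimal welfare.}
Group the agents by the first round $t$ in which they prefer $x$ to all members of $C_t$. An agent in group $t$ has value at most $u_i^{t-1}$ for $x$. By stability, group $t$ contributes at most $\frac{32}{k_t}\sum_iu_i^{t-1}$ to $\SW(x)$. This equals $32n\rho^{-\lambda}=32\rho Rn$ for $t=1$, and by \eqref{eq:sc-sum} it is at most $64\rho V$ for $t\ge2$. The agents with no such round contribute at most $\sum_iu_i^\lambda\le2\rho V$. Therefore
\begin{equation}\label{eq:sc-opt}
\SW(x)\le32\rho Rn+64\lambda\rho V .
\end{equation}
It now suffices to prove that $\SW(y)\ge\max\{V,\tau\}$, since \eqref{eq:sc-opt} then bounds the distortion by $O(\rho)$. This is clear if $V\ge\tau$, so assume that $V<\tau$.

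\emph{Many scouts remain.}
We show by induction that $|S_t|\ge4^{-t}\varphi_tn$ for $0\le t\le\lambda$. The case $t=0$ is trivial. For $t\ge1$, draw $k_t$ alternatives independently and uniformly. By \eqref{eq:params} we have $k_ts_{t-1}/m\le1$, so a given agent has one of them in her first $s_{t-1}$ positions with probability
\[
1-\Big(1-\frac{s_{t-1}}{m}\Big)^{k_t}\ge\frac{k_ts_{t-1}}{2m}=\frac{\varphi_t}{2\varphi_{t-1}} .
\]
By the choice of $T_t$ and the induction hypothesis, $|S(T_t)|\ge2\cdot4^{-t}\varphi_tn$. By \eqref{eq:sc-sum} and \eqref{eq:params}, the number of agents with $u^t_i>1/(2\lambda s_t)$ is at most
\[
4\lambda s_tk_tV\le\frac{4\lambda\varphi_t\tau}{R}=4^{-\lambda}\varphi_tn\le4^{-t}\varphi_tn .
\]
This completes the induction.

\emph{The remaining scouts give enough welfare.}
Let $i\in S_\lambda$. In round $t$ she was queried within her first $s_{t-1}$ positions. So her value at every position from $s_{t-1}$ to $s_t$ is at most $1/(2\lambda s_t)$. Summing over $t\in[\lambda]$, her first $s_\lambda$ positions have total value at most $1/2$. The later positions then have total value at least $1/2$, so each of her first $s_\lambda$ positions has value at least $1/(2m)$.

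At least $|S_\lambda|s_\lambda/m$ agents of $S_\lambda$ rank $y$ in their first $s_\lambda$ positions. For $t=\ell$, the identities \eqref{eq:params} give $\varphi_\lambda s_\lambda/m=\varphi_\ell=mR$. Hence
\[
\SW(y)\ge4^{-\lambda}\varphi_\lambda n\cdot\frac{s_\lambda}{m}\cdot\frac1{2m}=\frac{Rn}{2\cdot4^{\lambda}}\ge\tau>V .\qedhere
\]
\end{proof}

\subsection{A Nearly Tight Bound for One Query}

For $\lambda=1$, Theorems~\ref{thm:sc-lower} and~\ref{thm:sc-upper} give the exponents $3/4$ and $4/5$. We now show that $4/5$ is the right one. A mechanism may direct its queries at the agents who rank some particular alternative early, in the hope of proving that this alternative is good. Our adversary watches for this. Once many of the queried agents rank an alternative early, it answers in a way that allows later agents to have value $0$ for it.

\begin{theorem}\label{thm:sc-one}
Every deterministic one-query mechanism for social choice with unit-sum values has distortion $\Omega(m^{4/5}/\log m)$.
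\end{theorem}

\begin{proof}
Let $q=\lfloor(m/5)^{1/5}\rfloor$, assume that $q\ge2$, and let $r=q^3$. Choose disjoint sets of alternatives $A_1,A_2,A_3,J,D$ with
\[
|A_1|=q^5,\qquad|A_2|=q^4,\qquad|A_3|=q^3,\qquad|J|=q^5,\qquad|D|=2 .
\]
There is one agent for every way of placing a member of $A_k$ at position $k$ for $k=1,2,3$, distinct members of $J$ at positions $4,\dots,r$, and a member of $D$ at position $r+1$. These $r+1$ positions form her \emph{head}. She ranks the other alternatives after her head in any order.

\paragraph{The answers.}
An agent is \emph{probed} if she is queried at position $1$ or at one of the positions $4,\dots,r$. At any moment, let $\varphi$ be the maximum of $1/q$ and the fraction of the agents that have been probed so far. Let $L=3\log_2(eq)$. An alternative in $J$ is \emph{crowded} at that moment if it lies in the heads of at least $L\varphi n/q^2$ of the agents probed so far.

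Just before an agent is probed, we fix her \emph{cutoff} $s$. It is the largest number in $\{3,\dots,r\}$ such that none of her positions $4,\dots,s$ holds a currently crowded alternative. Agents who are never probed have cutoff $r$. A query at position $k$ receives the answer
\[
1/s\ \text{ if }k=1,\qquad q^{-4}\ \text{ if }k=2,\qquad1/m\ \text{ if }3\le k\le s,\qquad0\ \text{ if }k>s .
\]
We treat an agent who is never queried as if she had been queried at position $m$.

\paragraph{The valuations.}
Let $y$ be the output of the mechanism. Consider an agent with cutoff $s$ who was queried at position $k$ and gave the answer $a$. We define her valuation according to where she ranks $y$. Positions that are not mentioned have value $0$. In every case the valuation is nonincreasing, has sum $1$, and equals $a$ at position $k$.

\begin{itemize}
\item[(I)] \emph{She ranks $y$ first.} If $k=1$ or $k>s$, her value is uniform on her first $s$ positions. If $3\le k\le s$, it is uniform on all $m$ positions. If $k=2$, her first two positions have value $q^{-4}$ each, and the rest is spread evenly over the other positions. In all cases her value for $y$ is at most $1/s$.

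\item[(II)] \emph{She ranks $y$ at a position $k'$ with $2\le k'\le r+1$.} If $k\ge2$, positions $2,\dots,k$ have value $a$ each, and position $1$ takes the rest. If $k=1$ and $k'>s$, her value is uniform on her first $s$ positions. If $k=1$ and $k'\le s$, position $1$ has value $1/s$, and the rest is spread evenly over the other $m-1$ positions. Her value for $y$ is at most $q^{-4}$ if $k'=2$, and at most $1/m$ if $k'\ge3$. If $k'\ge4$, it is $0$ unless she was probed and $k'\le s$.

\item[(III)] \emph{Her head does not contain $y$.} We call such an agent \emph{free}. If $k=1$, position $1$ has value $1/s$, and the rest is spread evenly over positions $2,\dots,r+1$, which get at least $1/(2r)$ each. If $k=2$, positions $2,\dots,r+1$ have value $q^{-4}$ each, and position $1$ takes the rest. If $k=3$, position $3$ has value $a$, and positions $1$ and $2$ share the rest equally. If $k\ge4$, positions $4,\dots,k$ have value $a$ each, and positions $1,2,3$ share the rest equally. In the last two cases each share is at least $1/4$. In all cases her value for $y$ is $0$.
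\end{itemize}
These valuations are consistent with the answers, so the mechanism does output $y$ on this instance. Below, $\varphi$ denotes its final value unless we say otherwise.

\paragraph{The optimal welfare.}
Every alternative lies in the heads of at most $n/2$ agents, so at least $n/2$ agents are free. A free agent with $k\le2$ has value at least $q^{-4}$ for a member of $D$. Any other free agent has value at least $1/4$ for a member of $A_2$. One of these two kinds includes at least $n/4$ agents, so
\begin{equation}\label{eq:one-opt1}
\OPT\ge\frac{n}{16q^4}.
\end{equation}
We also claim that
\begin{equation}\label{eq:one-opt2}
\OPT\ge\frac{\varphi n}{16q^3}\qquad\text{if }y\in A_1\cup J .
\end{equation}
For $\varphi=1/q$ this is \eqref{eq:one-opt1}. Otherwise exactly $\varphi n$ agents were probed. At most $n/q^2\le\varphi n/2$ agents have $y$ in their heads, so at least $\varphi n/2$ probed agents are free. Those with $k=1$ have value at least $1/(2q^3)$ for a member of $D$. The others have value at least $1/4$ for a member of $A_3$. One of the two kinds includes at least $\varphi n/4$ agents, and \eqref{eq:one-opt2} follows.

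\paragraph{The welfare of the output.}
Suppose first that $y\notin A_1\cup J$. By (II) and (III), $\SW(y)$ is at most $(n/q^4)\,q^{-4}$ if $y\in A_2$, at most $(n/q^3)/m$ if $y\in A_3$, and $0$ otherwise. So $\SW(y)\le n/q^8$, and by \eqref{eq:one-opt1} the distortion is at least $q^4/16$.

Suppose next that $y\in J$. Only probed agents who rank $y$ no later than their cutoff can have a positive value for it, and that value is at most $1/m\le q^{-5}$. Just before the last of these agents was probed, $y$ was not crowded. Since $\varphi$ never decreases, there are at most $L\varphi n/q^2+1\le2L\varphi n/q^2$ such agents. Hence $\SW(y)\le2L\varphi n/q^7$.

For the remaining case $y\in A_1$, we need to know that few alternatives become crowded.

\begin{claim}\label{claim:crowded}
The set $Z$ of alternatives that are crowded at some moment satisfies $|Z|\le\varphi q^3$.
\end{claim}

\begin{proof}
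For $j\ge0$, let phase $j$ consist of the moments at which the current value of $\varphi$ lies in $[2^j/q,\,2^{j+1}/q)$. If the last phase is $j$, then the number of phases is at most $j+1\le2^j\le\varphi q$. So it suffices to show that fewer than $q^2$ alternatives are crowded during any one phase.

Suppose that each member of a set $W\subseteq J$ with $|W|=q^2$ is crowded at some moment of phase $j$. Let $Q$ be the set of agents probed by the end of this phase, and let $\psi=\min\{1,2^{j+1}/q\}$. Then $|Q|\le\psi n$. Let $X_i$ be the number of members of $W$ in the head of agent $i$. Each member of $W$ lies in the heads of at least $L\psi n/(2q^2)$ agents of $Q$, so
\begin{equation}\label{eq:crowd}
\sum_{i\in Q}X_i\ge\frac{L\psi n}{2}.
\end{equation}
For a uniformly random agent $i$, any $d$ given positions among $4,\dots,r$ all hold members of $W$ with probability at most $(|W|/|J|)^d=r^{-d}$. Thus $\mathbb{E}\binom{X_i}{d}\le\binom rd r^{-d}\le1/d!$ for all $d\ge0$, and summing over $d$ gives $\mathbb{E}\,2^{X_i}\le e$. The average of $2^{X_i}$ over $Q$ is therefore at most $en/|Q|$. By Jensen's inequality,
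\[
\sum_{i\in Q}X_i\le|Q|\log_2\frac{en}{|Q|}\le\psi n\log_2\frac e\psi\le\psi n\log_2(eq)=\frac{L\psi n}{3}.
\]
Here we used that $x\log_2(e/x)$ is increasing on $(0,1]$ and that $\psi\ge1/q$. This contradicts \eqref{eq:crowd}.
\end{proof}

Now let $y\in A_1$. Only the $n/q^5$ agents who rank $y$ first can have a positive value for it, and by (I) this value is at most $1/s$. If an agent has cutoff $s<r$, then her position $s+1$ holds a member of $Z$. So every agent satisfies
\[
\frac1s\le\frac1r+\sum_{k=4}^{r}\frac{\one[\text{her position $k$ holds a member of }Z]}{k-1}.
\]
Among the agents who rank $y$ first, the alternative at each position $k\in\{4,\dots,r\}$ is uniformly distributed on $J$. Using Claim~\ref{claim:crowded} and $\varphi\ge1/q$, we get
\[
\SW(y)\le\frac{n}{q^5}\Big(\frac1{q^3}+\frac{|Z|}{q^5}\ln r\Big)\le\frac{\varphi n}{q^7}\,(1+3\ln q)\le\frac{2L\varphi n}{q^7}.
\]
So for every $y\in A_1\cup J$ we have $\SW(y)\le2L\varphi n/q^7$. By \eqref{eq:one-opt2}, the distortion is at least $q^4/(32L)=\Omega(m^{4/5}/\log m)$.
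\end{proof}

Together with Theorem~\ref{thm:sc-upper}, this gives the following.

\begin{corollary}
The optimal distortion of deterministic one-query mechanisms for social choice with unit-sum values is $O(m^{4/5})$ and $\Omega(m^{4/5}/\log m)$.
\end{corollary}

\section{Conclusion and Open Problems}\label{sec:open}

We determined the optimal deterministic distortion of unit-sum One-Sided Matching for every constant number of queries. For unit-sum social choice we determined it for one query, up to a logarithmic factor. In these cases the normalization helps by a polynomial factor, but it helps less than an additional query would.

The main question we leave open is social choice with $\lambda\ge2$ queries. The exponent lies between $(\lambda+2)/(\lambda+1)^2$ and $1/(\lambda+2^{-\lambda-1})$, which for two queries is the range from $4/9$ to $8/17$. The upper expression is correct for $\lambda=0$ and $\lambda=1$, but we do not know whether it is correct in general. It would also be good to remove the logarithmic factor from Theorem~\ref{thm:sc-one}. Finally, our lower bounds for social choice use many more agents than alternatives, and one may ask how the optimal distortion depends on both $n$ and $m$.

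\end{document}
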